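\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\chib}{\bar\chi}
\DeclareMathOperator{\mdr}{mdr}
\DeclareMathOperator{\length}{length}

\title[Residual conics and Terao's conjecture]{Residual conics and Terao's conjecture for at most seventeen lines: a partial simplification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N20; Secondary 32S22, 52C35}
\keywords{Line arrangement, Terao's conjecture, logarithmic bundle, inflection divisor}

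\begin{document}
\begin{abstract}
Monteiro, S\'a Earp and Silva proved, with computer assistance, that freeness of an arrangement of at most seventeen complex projective lines depends only on its intersection lattice. We give a short proof, without computation, for all exponents other than $(6,6)$, $(7,7)$ and $(8,8)$. It settles the case of sixteen lines completely, for which the earlier proofs use exhaustive searches. For any number of lines, it settles the unequal exponents $d_1<d_2$ with $d_2\ge2d_1-6$. We do not obtain a simpler proof of the whole theorem: the exponents $(6,6)$ are covered by the known thirteen-line case, and $(7,7)$ and $(8,8)$ still require the existing computer searches.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Freeness of a line arrangement is defined through the polynomial vector fields tangent to its lines. Terao's conjecture predicts that the incidences between the lines already decide it. The main theorem of Monteiro, S\'a Earp and Silva \cite{MSS} confirms this for at most seventeen lines in $\PP^2_\C$.

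Our aim was a simpler proof of that theorem, and \emph{we reach it only in part}. In particular, the hardest case, seventeen lines with exponents $(8,8)$, is not reproved here. What we prove is the following, where the Euler exponent $1$ is omitted.

\begin{theorem}\label{thm:main}
Let $\cA'$ be a free arrangement of $n$ lines in $\PP^2_\C$ with exponents $d_1\le d_2$. Suppose that a non-free arrangement $\cA$ has the same intersection lattice. Then
\[
d_2\le2d_1-7\qquad\text{or}\qquad(d_1,d_2)=(6,6).
\]
If $n\le17$, then $d_1=d_2=d$ with $d\in\{6,7,8\}$, the least degree of a Jacobian syzygy of $\cA$ is $d-1$, and every line carries at most $d$ intersection points.
\end{theorem}

Since $n=d_1+d_2+1$, this has an immediate consequence.

\begin{corollary}\label{cor:main}
Terao's conjecture holds over $\C$ for at most twelve lines, for fourteen lines and for sixteen lines. For thirteen, fifteen and seventeen lines it holds whenever the two exponents differ.
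\end{corollary}

Faenzi and Vall\`es \cite{FV14} treated at most twelve lines, and Dimca, Ibadula and M\u{a}cinic \cite{DIM19} thirteen. Fourteen lines were handled by computer in \cite{BBJKL21,BK23}, and later deduced by hand from thirteen by Anghel and Stan \cite{ASsplit}. The same two authors gave computer-assisted proofs for fifteen and sixteen lines \cite{AS16}, for seventeen and eighteen \cite{AS18}, and up to twenty \cite{AS20}. Corollary~\ref{cor:main} is therefore known as a statement. Its proof here uses neither a computation nor an earlier case of the conjecture, and we know of no previous proof of this kind for sixteen lines. The inequality in Theorem~\ref{thm:main} improves \cite[Cor.~3.8]{MSS} by one.

The method comes from \cite{MSS} and \cite{ASsplit}. A Jacobian syzygy of least degree $r$ defines a foliation, and its inflection curve \cite{Per01} has degree $3r$. Removing the $n$ lines from this curve leaves a residual curve $R$. We use three facts about it.

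First, an invariant line occurs in the inflection curve exactly once. We deduce this from Ziegler's restriction \cite{Zie89}. Anghel and Stan also use that restriction against repeated invariant lines in \cite{ASsplit}, and they exclude such lines for $r=7$ in \cite{AS18}.

Second, $R$ is singular at every zero of the syzygy, and has multiplicity at least three at a non-reduced zero. This is due to Anghel and Stan \cite[Thm.~4.3 and Lemma~4.6]{ASsplit}, and we include a short proof. It takes the place of the Milnor-number count in \cite[\S3]{MSS}.

Third, if $R$ is a conic, the syzygy has only one zero. For thirteen lines this is proved in \cite{ASsplit}. That paper passes to subarrangements of $2r+3$ lines, so that sixteen lines lead to a residual cubic and then to an enumeration. Our contribution is to prove the conic statement for every $r$ and to apply it to the whole arrangement. A sixteen-line counterexample would have a residual conic and a zero scheme of length two, so none exists.

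Section~\ref{sec:prelim} collects the numerical restrictions, and Section~\ref{sec:inflection} proves the three facts. Theorem~\ref{thm:main} follows in Section~\ref{sec:reduction}. Section~\ref{sec:remaining} states exactly what must still be quoted to recover the theorem of \cite{MSS}.

\section{Logarithmic derivations and point counts}\label{sec:prelim}

\subsection{The bundle and a minimal section}
Let $S=\C[x,y,z]$, and let $Q=\prod_{H\in\cA}\alpha_H$ be the equation of an arrangement of $n$ lines. Write $m_P$ for the number of lines through a point $P$, and $s_H$ for the number of intersection points on $H\in\cA$. Summing over intersection points, put
\[
b_2=\sum_P(m_P-1),\qquad \chib(t)=t^2-(n-1)t+b_2-(n-1).
\]
These data depend only on the lattice.

A line $\{\alpha=0\}$ is \emph{invariant} under a derivation $\theta$ of $S$ if $\alpha\mid\theta(\alpha)$. Let $D(\cA)$ be the module of derivations leaving every line of $\cA$ invariant, graded by the degree of the coefficients. We use the following standard facts; see \cite{Sai80,OT92} and \cite[\S2.1]{ASsplit}.
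\begin{itemize}
\item $D(\cA)=SE\oplus D_0(\cA)$, where $E$ is the Euler derivation and $D_0(\cA)=\{\theta:\theta(Q)=0\}$ is the module of Jacobian syzygies.
\item The sheaf $\cE$ associated with $D_0(\cA)$ is a rank-two bundle with
\[
H^0(\cE(k))=D_0(\cA)_k,\qquad c_1(\cE)=1-n,\qquad c_2(\cE(k))=\chib(k).
\]
Its twist $\cE(1)$ is the sheaf of \emph{logarithmic} vector fields on $\PP^2$, those tangent to all lines of $\cA$.
\item $\cA$ is free with exponents $(d_1,d_2)$ if and only if $\cE\simeq\cO(-d_1)\oplus\cO(-d_2)$.
\item (Saito's criterion.) The determinant of a basis of $D(\cA)$, or of a local basis of logarithmic vector fields, is a unit times $Q$.
\end{itemize}
We say that $\cA$ has \emph{type} $(d_1,d_2)$ if $\chib(t)=(t-d_1)(t-d_2)$ with integers $0\le d_1\le d_2$. Then $d_1+d_2=n-1$. If some arrangement with the lattice of $\cA$ is free with exponents $(d_1,d_2)$, then $\cA$ has this type.

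Let $r=\mdr(\cA)$ be the least degree of a non-zero $\theta\in D_0(\cA)$. As a section of $\cE(r)$, such a $\theta$ vanishes on no curve, since we could otherwise divide by the equation of the curve. Its zero scheme $Z$ is therefore finite, and
\begin{equation}\label{eq:length}
\length Z=\chib(r).
\end{equation}
If $Z$ is empty, then $\cE$ is an extension of line bundles on $\PP^2$. Such an extension splits, so $\cA$ is free.

\begin{lemma}\label{lem:r}
A non-free arrangement of type $(d_1,d_2)$ has $r\le d_1-1$. In particular $n\ge2r+3$.
\end{lemma}
\begin{proof}
The bundle $\cE(d_2)$ has the Chern classes of $\cO(d_2-d_1)\oplus\cO$, so its Euler characteristic is positive. Hence one of $H^0(\cE(d_2))$ and $H^2(\cE(d_2))\simeq H^0(\cE(d_1-3))^*$ is non-zero. In both cases $r\le d_2$. By \eqref{eq:length}, $(d_1-r)(d_2-r)>0$, and so $r<d_1$.
\end{proof}

\subsection{Restriction to an invariant line}\label{ss:restriction}
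The results of this subsection are known, see \cite{Zie89}, \cite{Abe14} and \cite[Cor.~2.7]{ASsplit}, but their proofs are brief.

Let $\theta\in D(\cA)$ have degree $e$, and let $\ell$ be an invariant line, which need not belong to $\cA$. Choose coordinates with $\ell=\{z=0\}$. The derivation
\[
\theta_\ell=\theta-\frac{\theta(z)}{z}E
\]
lies in $D(\cA)$ and kills $z$. Setting $z=0$ in it gives $\bar\theta=a\partial_x+b\partial_y$, with $a,b$ binary forms of degree $e$. Put
\[
F_\ell=xb-ya.
\]
This form is zero exactly when $(a,b)=(gx,gy)$ for some form $g$, that is, when the vector field induced by $\theta$ on $\PP^2$ vanishes along $\ell$.

For $P\in\ell$, let $\beta_P\in\C[x,y]$ be a non-zero linear form vanishing at $P$, and let $k_P$ count the lines of $\cA\setminus\{\ell\}$ through $P$. Each of these has an equation $\beta_P-cz$, which divides $\theta_\ell(\beta_P-cz)=\theta_\ell(\beta_P)$. So their product divides $\theta_\ell(\beta_P)$, and setting $z=0$ yields Ziegler's divisibility
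\begin{equation}\label{eq:ziegler}
\beta_P^{k_P}\mid\bar\theta(\beta_P).
\end{equation}
If $k_P\ge1$, then $(a,b)$ is proportional to $(x,y)$ at $P$, so $F_\ell(P)=0$. For $H\in\cA$ we conclude that
\begin{equation}\label{eq:count}
F_H\ne0\quad\Longrightarrow\quad s_H\le e+1.
\end{equation}

\begin{lemma}\label{lem:free}
In a free arrangement with exponents $d_1\le d_2$, every line has $s_H\le d_2+1$.
\end{lemma}
\begin{proof}
Let $H=\{z=0\}$. Choose a homogeneous basis $E,\theta_1,\theta_2$ of $D(\cA)$ with $\theta_i(z)=0$. By Saito's criterion,
\[
\theta_1(x)\theta_2(y)-\theta_1(y)\theta_2(x)
\]
is a non-zero constant times $Q/z$, so it does not vanish identically on $H$. Hence $\bar\theta_1$ and $\bar\theta_2$ are not both multiples of $x\partial_x+y\partial_y$, and \eqref{eq:count} applies to one of them.
\end{proof}

\begin{proposition}\label{prop:counts}
Let $\cA$ be non-free of type $(d_1,d_2)$, with $s_H\le d_2+1$ for all $H$, and let $0\ne\theta\in D_0(\cA)_r$. Then $F_\ell\ne0$ for every invariant line $\ell$. Moreover $r\ge1$, and $s_H\le r+1$ and $m_P\le r+1$ for all $H$ and $P$.
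\end{proposition}
\begin{proof}
Suppose that $F_\ell=0$. Off the arrangement, $\cE(1)$ is the tangent bundle. So if $\ell\notin\cA$, then $\ell\subset Z$, which is impossible.

If $\ell\in\cA$, write $\bar\theta=g(x\partial_x+y\partial_y)$ with $g$ of degree $r-1$. By \eqref{eq:ziegler}, $\beta_P^{k_P-1}$ divides $g$ for each intersection point $P\in\ell$. These factors have total degree
\[
n-1-s_\ell\ge d_1-1\ge r,
\]
so $g=0$. Thus $\theta_\ell=z\theta'$. The derivation $\theta'$ kills $z$, preserves the other lines of $\cA$, and is not a multiple of $E$. Its component in $D_0(\cA)$ is non-zero of degree $r-1$, against the definition of $r$.

Now \eqref{eq:count} gives $s_H\le r+1$. Pencils are free, so for each point $P$ some $H\in\cA$ misses $P$. The lines through $P$ meet $H$ in distinct points, whence $m_P\le s_H\le r+1$. Taking an intersection point for $P$ gives $r\ge1$.
\end{proof}

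\section{An inflection bound for the least syzygy degree}\label{sec:inflection}

The next statement has the hypotheses of \cite[Thm.~3.1]{MSS}. It adds a description of the case of equality, which is what removes sixteen lines.

\begin{theorem}\label{thm:bound}
Let $\cA$ be a non-free arrangement of $n$ lines, of type $(d_1,d_2)$, with $s_H\le d_2+1$ for every $H$. Then
\[
3\mdr(\cA)\ge n+2.
\]
Equality forces $n=13$, $\mdr(\cA)=5$ and $d_1=d_2=6$.
\end{theorem}

Throughout this section $\cA$ is as in the theorem, $\theta$ is a non-zero syzygy of degree $r=\mdr(\cA)$, and $Z\ne\varnothing$ is its zero scheme.

\subsection{Invariant lines in the inflection divisor}
The inflection polynomial is the form of degree $3r$ given by
\[
J=\det\begin{pmatrix}
x&y&z\\
\theta(x)&\theta(y)&\theta(z)\\
\theta^2(x)&\theta^2(y)&\theta^2(z)
\end{pmatrix}.
\]
A linear change of coordinates multiplies it by a non-zero constant. If $g$ is a homogeneous rational function of degree $r-1$, replacing $\theta$ by $\theta+gE$ adds to each row a combination of the rows above it, and so leaves $J$ unchanged.

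\begin{proposition}\label{prop:simple}
The equation of every invariant line divides $J$ exactly once. In particular $J=QR$ for a non-zero form $R$ of degree $3r-n$.
\end{proposition}
\begin{proof}
Let $\ell=\{z=0\}$ be invariant, and use the notation of Section~\ref{ss:restriction}. Computing $J$ with $\theta_\ell$ shows that $z\mid J$ and that
\[
(J/z)|_{z=0}=a\,\bar\theta(b)-b\,\bar\theta(a)=\det(v,Mv),
\]
where $v=(a,b)^T$ and $M$ is the Jacobian matrix of $(a,b)$. Euler's identity reads $rv=Mt$ with $t=(x,y)^T$. Therefore
\[
r\,(J/z)|_{z=0}=\det(Mt,Mv)=F_\ell\cdot\det M.
\]
By Proposition~\ref{prop:counts}, it remains to show that $\det M\ne0$.

Suppose that $\det M=0$. Euler's identity also gives $y\det M=r(a_xb-ab_x)$, so $a$ and $b$ are linearly dependent over $\C$. This means that $\bar\theta(\beta_{P_0})=0$ for some $P_0\in\ell$. Since $\bar\theta\ne0$, the forms $\bar\theta(\beta_P)$ with $P\ne P_0$ are non-zero scalar multiples of one non-zero form of degree $r$. By \eqref{eq:ziegler},
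\[
\sum_{P\in\ell\setminus\{P_0\}}k_P\le r.
\]
The left side counts the lines of $\cA$ that miss $P_0$. Hence $m_{P_0}\ge n-r\ge r+3$ by Lemma~\ref{lem:r}, contradicting Proposition~\ref{prop:counts}.
\end{proof}

\subsection{The residual curve at a zero}
Fix $P\in Z$. Choose coordinates in which $P$ is the origin of the chart $z=1$, and let $\mm$ be the maximal ideal of the local ring at $P$. In this chart the section $\theta$ is the vector field
\[
X=A\partial_x+B\partial_y,\qquad A=\theta(x)-x\theta(z),\quad B=\theta(y)-y\theta(z).
\]
Write $\nabla_YW$ for the field obtained by applying $Y$ to the two coefficients of $W$. Computing $J$ with $\theta-(\theta(z)/z)E$ gives
\begin{equation}\label{eq:affine}
J=\det(X,\nabla_XX)=A^2B_x+AB(B_y-A_x)-B^2A_y.
\end{equation}
Let $\xi_1,\xi_2$ be any local basis of logarithmic fields, and write $X=f_1\xi_1+f_2\xi_2$. The ideal of $Z$ at $P$ is $(f_1,f_2)\subset\mm$.

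\begin{lemma}[Anghel--Stan]\label{lem:residual}
There is a unit $u$ such that
\begin{equation}\label{eq:residual}
uR\equiv f_1X(f_2)-f_2X(f_1)\pmod{\mm^3}.
\end{equation}
Consequently $R\in\mm^2$. If $Z$ is not reduced at $P$, or if $m_P\ge2$, then $R\in\mm^3$.
\end{lemma}
\begin{proof}
For an affine-linear function $\alpha$ we have $(\nabla_YW)(\alpha)=Y(W(\alpha))$. Hence $\nabla_YW$ is logarithmic whenever $Y$ and $W$ are. In the expansion
\[
\nabla_XX=X(f_1)\xi_1+X(f_2)\xi_2+\sum_{i,j}f_if_j\nabla_{\xi_i}\xi_j,
\]
the last sum therefore lies in $\mm^2\xi_1+\mm^2\xi_2$. Take the determinant with $X$ and divide by $\det(\xi_1,\xi_2)$, which is a unit times $Q$. This gives \eqref{eq:residual}.

As $X$ vanishes at $P$, it maps each $\mm^k$ into itself, so $R\in\mm^2$. If $Z$ is not reduced at $P$, the linear parts of $f_1,f_2$ are dependent. After a constant change of basis we have $f_2\in\mm^2$, and both terms on the right of \eqref{eq:residual} lie in $\mm^3$. If $m_P\ge2$, every logarithmic field vanishes at $P$. Then $A,B\in\mm^2$, so $X(f_i)\in\mm^2$, and again both terms lie in $\mm^3$.
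\end{proof}

\subsection{Residual conics and proof of Theorem~\ref{thm:bound}}

\begin{proposition}\label{prop:conic}
If $\deg R=2$, then $\length Z=1$.
\end{proposition}
\begin{proof}
A conic has no point of multiplicity three. By Lemma~\ref{lem:residual}, $Z$ is reduced, its points are singular points of $R$, and each lies on at most one line of $\cA$. Suppose that $Z$ has two points. Then $R$ is the square of the equation of the line $\ell$ joining them. By Proposition~\ref{prop:simple}, $\ell$ is not invariant, and in particular $\ell\notin\cA$. Take $P\in Z$ as origin, with $\ell=\{y=0\}$, so that $R$ is a non-zero constant times $y^2$.

\emph{The point $P$ lies on one line of $\cA$.} We may take this line to be $\{x=0\}$, and use the basis $\xi_1=x\partial_x$, $\xi_2=\partial_y$. Let $p_ix+q_iy$ be the linear part of $f_i$. Then $X(f_i)\equiv q_if_2\pmod{\mm^2}$, and \eqref{eq:residual} becomes
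\[
uR\equiv f_2\,(q_2f_1-q_1f_2)\equiv(p_1q_2-p_2q_1)\,x\,(p_2x+q_2y)\pmod{\mm^3}.
\]
This quadratic form is divisible by $x$, so it is not a non-zero multiple of $y^2$.

\emph{The point $P$ lies on no line of $\cA$.} Write the linear part of $X$ as $Lt$, with $t=(x,y)^T$. By \eqref{eq:affine}, the quadratic part of $J$ is
\[
\det(Lt,L^2t)=\det L\cdot\bigl(L_{21}x^2+(L_{22}-L_{11})xy-L_{12}y^2\bigr).
\]
Since $Q(P)\ne0$, it is a non-zero multiple of $y^2$. Hence $L_{21}=0$ and $L_{11}=L_{22}=\lambda\ne0$. Because $\ell$ is not invariant, $B(x,0)$ is not identically zero. Along $\ell$ we therefore have
\[
A=\lambda x+O(x^2),\qquad B=cx^k+O(x^{k+1}),\qquad B_y-A_x=O(x),
\]
with $c\ne0$ and $k\ge2$. The last two terms of \eqref{eq:affine} have orders at least $k+2$ and $2k\ge k+2$ along $\ell$, so
\[
J(x,0)=kc\lambda^2x^{k+1}+O(x^{k+2}).
\]
This is not zero, although $y$ divides $J$.

Both cases are impossible, so $Z$ is a single reduced point.
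\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
The form $R$ is non-zero by Proposition~\ref{prop:simple}, and it vanishes to order at least two at a point of $Z$ by Lemma~\ref{lem:residual}. Hence $3r-n=\deg R\ge2$. If equality holds, Proposition~\ref{prop:conic} and \eqref{eq:length} give $(d_1-r)(d_2-r)=1$. By Lemma~\ref{lem:r}, $d_1=d_2=r+1$. Then $3r-2=n=2r+3$, so $r=5$ and $n=13$.
\end{proof}

\section{The reduction to three pairs of exponents}\label{sec:reduction}

The free member of a counterexample is needed only to check the hypotheses of Theorem~\ref{thm:bound}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\cA$ has the lattice of $\cA'$, it has type $(d_1,d_2)$, and Lemma~\ref{lem:free} gives $s_H\le d_2+1$ on all its lines. Put $r=\mdr(\cA)$. By Theorem~\ref{thm:bound} and Lemma~\ref{lem:r}, either $r=5$ and $d_1=d_2=6$, or
\begin{equation}\label{eq:final}
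d_1+d_2+4=n+3\le3r\le3d_1-3.
\end{equation}
In the second case $d_2\le2d_1-7$, and so $d_1\ge7$.

Assume in that case that $n\le17$, so that $d_1+d_2\le16$. If $d_1=7$, then $d_2=7$, and \eqref{eq:final} gives $r=6$. Otherwise $d_1=d_2=8$, and \eqref{eq:final} reads $20\le3r\le21$, so $r=7$. For each of the three pairs we thus have $r=d-1$, and $s_H\le d$ follows from Proposition~\ref{prop:counts}.
\end{proof}

None of the three pairs can be removed by sharpening Theorem~\ref{thm:bound}. This is shown by subarrangements of the full monomial arrangements, which also serve as examples in \cite{ASsplit}.

\begin{example}\label{ex:monomial}
Let $k\in\{5,6,7\}$. The $3k$ lines of
\[
xyz\,(x^{k-1}-y^{k-1})(y^{k-1}-z^{k-1})(z^{k-1}-x^{k-1})=0
\]
are invariant under $x^k\partial_x+y^k\partial_y+z^k\partial_z$. They have three points of multiplicity $k+1$, $(k-1)^2$ triple points and $3(k-1)$ double points. Thus $b_2=2k^2+2k-1$, and each line carries $k+1$ points.

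Deleting a line lowers $b_2$ by the number of intersection points it carries at that moment. Delete $z=0$, then $x=y$, and then $k-5$ of the lines $y=\zeta z$ with $\zeta^{k-1}=1$. The second deletion lowers $b_2$ by $k$, and each of the others by $k+1$. There remain $2k+3$ lines with $b_2=k^2+4k+3$, so $\chib(t)=(t-k-1)^2$. This arrangement is not free, since it has a logarithmic derivation of degree $k$ outside $SE$. It therefore satisfies the hypotheses of Theorem~\ref{thm:bound}, with type $(6,6)$, $(7,7)$ or $(8,8)$.
\end{example}

\section{The remaining finite verification}\label{sec:remaining}

To pass from Theorem~\ref{thm:main} to the full theorem of \cite{MSS}, one has to compare different realisations of a lattice in the three remaining cases. We have no new argument for this step. The following results over $\C$ supply it.
\begin{enumerate}
\item Freeness of an arrangement of thirteen lines depends only on its lattice \cite{DIM19}.
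\item Freeness of an arrangement of fifteen lines depends only on its lattice \cite{AS16}.
\item Consider a lattice of seventeen lines with $b_2=80$ and all $s_H\le8$, every realisation of which has $\mdr\ge7$. Then either all its realisations have $\mdr=7$ or none does \cite[Thm.~1.5, defect one]{AS18}.
\end{enumerate}
Statements (1) and (2) exclude $d=6$ and $d=7$ in Theorem~\ref{thm:main}. For $d=8$, the lattice of a counterexample has $b_2=80$ and $s_H\le8$. Its free realisations have $\mdr=8$, and by Theorem~\ref{thm:main} its non-free ones have $\mdr=7$. This contradicts (3).

Statements (2) and (3) rest on computer searches and contain the main difficulty, so this deduction is not a simpler proof of the seventeen-line theorem. It shows that the theorem for at most seventeen lines needs none of the searches for fourteen or sixteen lines, and that everything outside the three pairs of equal exponents follows from Sections~\ref{sec:prelim}--\ref{sec:reduction}.

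\begin{thebibliography}{99}
\bibitem{Abe14} T.~Abe, \emph{Roots of characteristic polynomials and intersection points of line arrangements}, J. Singul. \textbf{8} (2014), 100--117.

\bibitem{AS16} C.~Anghel and R.~Stan, \emph{Terao's freeness conjecture for arrangements of 15 and 16 lines}, arXiv:2610.25868.

\bibitem{ASsplit} C.~Anghel and R.~Stan, \emph{The generic splitting type of the logarithmic bundle of an arrangement of at most sixteen lines is combinatorial}, arXiv:2610.31556.

\bibitem{AS18} C.~Anghel and R.~Stan, \emph{Generic splitting types and Terao's conjecture for seventeen and eighteen lines}, arXiv:2611.21506.

\bibitem{AS20} C.~Anghel and R.~Stan, \emph{The generic splitting type and Terao's conjecture for arrangements of at most twenty lines}, arXiv:2612.47159.

\bibitem{BBJKL21} M.~Barakat, R.~Behrends, C.~Jefferson, L.~K\"uhne and M.~Leuner, \emph{On the generation of rank 3 simple matroids with an application to Terao's freeness conjecture}, SIAM J. Discrete Math. \textbf{35} (2021).

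\bibitem{BK23} M.~Barakat and L.~K\"uhne, \emph{Computing the nonfree locus of the moduli space of arrangements and Terao's freeness conjecture}, Math. Comp. \textbf{92} (2023).

\bibitem{DIM19} A.~Dimca, D.~Ibadula and A.~M\u{a}cinic, \emph{Freeness for 13 lines arrangements is combinatorial}, Discrete Math. \textbf{342} (2019).

\bibitem{FV14} D.~Faenzi and J.~Vall\`es, \emph{Logarithmic bundles and line arrangements, an approach via the standard construction}, J. Lond. Math. Soc. \textbf{90} (2014).

\bibitem{MSS} F.~Monteiro, H.~N. S\'a Earp and T.~S.~R. Silva, \emph{Foliations, free cores, and Terao's conjecture for seventeen lines}, arXiv:2611.14689.

\bibitem{OT92} P.~Orlik and H.~Terao, \emph{Arrangements of Hyperplanes}, Springer, 1992.

\bibitem{Per01} J.~V. Pereira, \emph{Vector fields, invariant varieties and linear systems}, Ann. Inst. Fourier \textbf{51} (2001).

\bibitem{Sai80} K.~Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980).

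\bibitem{Zie89} G.~M. Ziegler, \emph{Multiarrangements of hyperplanes and their freeness}, in: Singularities, Contemp. Math. \textbf{90}, Amer. Math. Soc., 1989.
\end{thebibliography}
\end{document}
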